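\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Substitution Tilings and Separated Nets:\\ a Complete Criterion for Bounded Displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{Definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We determine which primitive substitution tilings of $\R^d$, with inflation constant $\xi$, give separated nets at bounded displacement from a lattice. This happens exactly when the part of the discrepancy vector that belongs to eigenvalues of modulus at least $\xi^{d-1}$ is a local coboundary. The criterion includes the case of equality, where the substitution matrix is known not to decide the question. It needs neither finite local complexity nor regular tile boundaries. Under finite local complexity it is a finite linear system, and for polytopes in finitely many orientations it is decidable without that assumption. For self-affine substitutions in $\R^3$ we show that the same question is undecidable.
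\end{abstract}

\section{Introduction}

\begin{Definition}
A \emph{separated net} is a set $Y\subseteq\R^d$ such that the distances between its points are bounded away from zero and the distance to $Y$ is a bounded function on $\R^d$.
\end{Definition}

\begin{definition}
A bijection $\Psi$ between separated nets is a \emph{bounded displacement} if $\norm{\Psi(y)-y}$ is bounded. A net is \emph{uniformly spread} if it has a bounded displacement onto $\beta\Z^d$ for some $\beta>0$.
\end{definition}

A uniformly spread net is biLipschitz to $\Z^d$. Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found nets that lack even this weaker property. Both properties have since been studied for the nets obtained by choosing a point in every tile of a substitution tiling; see the survey \cite{SS26}.

Let $H$ be a primitive substitution with inflation constant $\xi$, whose matrix $A_H$ has eigenvalues $\lambda_1=\xi^d>|\lambda_2|\ge\cdots$. Solomon \cite{S11} proved that its nets are biLipschitz to the lattice when $d=2$, and uniformly spread when $|\lambda_2|<1$. Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} extended the first result to all dimensions, and the second, for $d\ge2$, to $|\lambda_2|<\xi$. The best result so far is that of Solomon \cite{S14}, for tiles that are biLipschitz to a ball. If $\lambda_t$ is the largest eigenvalue after $\lambda_1$ that contributes to the number of tiles, then the nets are uniformly spread when $|\lambda_t|<\xi^{d-1}$, and are not when $|\lambda_t|>\xi^{d-1}$. In the case of equality a contributing Jordan block rules out uniform spreadness. Without such a block, Frettl\"oh, Smilansky and Solomon \cite{FSS21} showed that two rules with the same matrix can give opposite answers.

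For $d=1$ the case of equality was settled by Adamczewski \cite{A04}, and criteria in terms of coboundaries appear in \cite{PS15} and \cite[Theorem 6.2]{BCE26}. We know of no earlier necessary and sufficient condition on the rule for $d\ge2$. Ours uses the following notion, a variant of the strongly pattern-equivariant transport of Kelly and Sadun \cite{KS18}. Let $T_1,\dots,T_n$ be the prototiles and $X_H$ the tiling space (see Section \ref{sec:def}). A vector $u\in\C^n$ gives every tile $T$ of type $i$ the \emph{weight} $u_T=u_i$.

\begin{definition}\label{cob}
The vector $u$ is a \emph{coboundary of range $r$} if there is a bounded function $h$, on pairs of tiles that occur together in a tiling of $X_H$, such that
\begin{equation}\label{flux}
h(T,T')=-h(T',T),\qquad u_T=\sum_{T'\in\tau}h(T,T')\qquad(T\in\tau\in X_H),
\end{equation}
and $h(T,T')$ depends only on the isometry class of the pair and vanishes when $\operatorname{dist}(T,T')\ge r$. A \emph{coboundary} is a coboundary of some finite range.
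\end{definition}

Let $\alpha$ be the number of tiles per unit volume, and let $w_i=1-\alpha\operatorname{vol}(T_i)$. Write $w=w^-+w^+$, where $w^-$ is a sum of generalized eigenvectors of the transpose of $A_H$ with $|\lambda|<\xi^{d-1}$, and $w^+$ is a sum of those with $|\lambda|\ge\xi^{d-1}$.

\begin{thm}\label{main1}
Let $H$ be a primitive substitution in $\R^d$ and let $Y$ correspond to a tiling in $X_H$. Then $Y$ is uniformly spread if and only if $w^+$ is a coboundary. If it is not, there is $c>0$ such that every bijection $\Psi:Y\to\alpha^{-1/d}\Z^d$ satisfies, for all large $R$,
\[D(R):=\max\{\norm{\Psi(y)-y}:\norm{y}\le R\text{ or }\norm{\Psi(y)}\le R\}\ge c\sqrt{\log R}.\]
\end{thm}

The tiles may have fractal boundaries, appear in infinitely many orientations, and meet in infinitely many ways. For fractal tiles even the answer in the strict case changes: Example \ref{fractal} is uniformly spread although $|\lambda_t|>\xi^{d-1}$.

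We say that $H$ has \emph{finite local complexity} if only finitely many pairs of intersecting tiles occur, up to isometry. The \emph{corona} of a tile consists of the tiles that meet it.

\begin{cor}\label{FLC}
Suppose that $H$ is primitive and has finite local complexity. Its nets are uniformly spread if and only if the finite linear system \eqref{flux}, with $u=w^+$, with one unknown for each class of ordered pairs of intersecting tiles and one sum for each class of coronas, is solvable. If moreover $n\ge2$ and the characteristic polynomial of $A_H$ is irreducible over $\mathbb{Q}$, this happens if and only if $|\lambda_2|<\xi^{d-1}$.
\end{cor}

For polytopes the criterion is effective without finite local complexity.

\begin{thm}\label{main2}
There is an algorithm that decides whether the nets of a primitive substitution are uniformly spread, when the prototiles are polytopes placed by translations, and $\xi$, the vertices and the translations are algebraic.
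\end{thm}

It is natural to hope for the same for \emph{self-affine} substitutions, in which $\xi$ is replaced by an expanding linear map. This is impossible.

\begin{thm}\label{main3}
No algorithm decides whether the nets of a primitive self-affine substitution in $\R^3$ are uniformly spread, even when the prototiles are rational boxes placed by translations and the expansion is a diagonal integer matrix.
\end{thm}

We do not settle the decidability of the planar self-affine problem, or of rules that are covered by neither Corollary \ref{FLC} nor Theorem \ref{main2}. We also do not know whether $\sqrt{\log R}$ is sharp.

The sufficiency in Theorem \ref{main1} comes from a criterion of Laczkovich \cite{L92}. For the necessity we subdivide the weights $w^+$ indefinitely and obtain a distribution on each tile. For $|\lambda|>\xi^{d-1}$ these distributions are the counterparts of the finitely additive measures of Bufetov and Solomyak \cite{BS13}. By keeping track of first moments we make the limit exist for $|\lambda|=\xi^{d-1}$ as well. If the distributions live on the tile boundaries, they produce $h$. Otherwise they can be detected inside the tiles at every scale. Then $K$ scales contribute a discrepancy of order $K$, while by orthogonality, as in Roth's method \cite{R54}, a bounded displacement accounts only for order $\sqrt K$. Theorem \ref{main3} is a reduction from a result of Blondel and Tsitsiklis \cite{BT00}.

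\section{Basic Definitions of Tilings}\label{sec:def}

The \emph{prototiles} are compact sets $T_1,\dots,T_n\subset\R^d$, each the closure of its interior, with the origin as an interior point. They need not be connected or distinct. A \emph{tile of type $i$} is a pair $(g,i)$ with $g$ an isometry. We write it as $T=gT_i$, regard it also as a set, and put $x_T=g(0)$. A \emph{patch} is a finite set of tiles with disjoint interiors, and its \emph{support} is their union. A \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$. A net \emph{corresponds} to a tiling if it consists of distinct points, one from each tile.

We write $\mu_d$ for volume and $\chi_U$ for the indicator of $U$. The positive constants $C,c$ may depend on $H$ and on other fixed data, such as the net, but never on a level or a radius.

\subsection*{Substitution Tilings}

\begin{definition}
A \emph{substitution} with \emph{inflation constant} $\xi>1$ assigns to each $T_j$ a patch $H(T_j)$ with support $\xi T_j$. It acts on tiles by $H(gT_j)=(\xi g\xi^{-1})H(T_j)$, and on patches tile by tile. A \emph{supertile} of level $m$ and type $j$ is a patch $gH^m(T_j)$. The space $X_H$ consists of the tilings in which every patch is contained in a supertile.
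\end{definition}

If the rule uses only translations, its usual tiling space is contained in $X_H$. A supertile of level $K$ is divided into supertiles of level $m$ for each $m\le K$.

\subsection*{Matrices of Substitution}

The $(i,j)$ entry of $A_H$ is the number of tiles of type $i$ in $H(T_j)$. We assume throughout that $H$ is \emph{primitive}, that is, a power of $A_H$ is positive. Let $M$ be the transpose of $A_H$, so that $(M^mu)_j$ is the total weight of $H^m(T_j)$. Write $\C^n=E^-\oplus E^+$, the sums of the generalized eigenspaces of $M$ with $|\lambda|<\xi^{d-1}$ and with $|\lambda|\ge\xi^{d-1}$. Let $s_i=\mu_d(T_i)$ and $\one=(1,\dots,1)$. The following facts are standard.

\begin{prop}\label{basic}
\begin{description}
\item[(a)] The tile boundaries have measure zero and $Ms=\xi^ds$. For large $m$ all entries of $M^m$ are comparable to $\xi^{md}$.
\item[(b)] In a tiling of $X_H$, every ball of large radius $R$ contains a supertile of level at least $\log_\xi R-C$.
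\item[(c)] There is a unique $\alpha$ for which $w=\one-\alpha s$ satisfies $M^mw=o(\xi^{md})$. Every corresponding net has density $\alpha$, so it can have a bounded displacement onto $\beta\Z^d$ only for $\beta=\alpha^{-1/d}$.
\end{description}
\end{prop}

\begin{proof}
(a) Let $s_i'$ be the volume of the interior of $T_i$. Then $Ms'\le\xi^ds'$ and $Ms\ge\xi^ds$. Pairing with the positive left Perron--Frobenius eigenvector shows that $\lambda_1=\xi^d$ and that both are equalities. Hence $\mu_d(\partial(\xi^mT_j))=\sum_{T\in H^m(T_j)}\mu_d(\partial T)$. Tiles in the interior of $\xi^mT_j$ are not needed to cover its boundary, so their boundaries are null. For large $m$ there are such tiles of every type.

(b) The tiles that meet the ball lie in a supertile. Take a sub-supertile of the stated level that contains the centre.

(c) The first claim is the Perron--Frobenius theorem. For the second, a large ball is filled, apart from a layer of width $C\xi^m$, by supertiles of level $m$. Each has $\alpha+o(1)$ tiles per unit volume as $m\to\infty$.
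\end{proof}

\begin{example}\label{fractal}
Colour the unit squares of the plane as a chessboard. Multiplication by $9$ turns each square into a $9\times9$ block with corners of its own colour. Along each side of a white block, give the third, fifth and seventh squares, which are white, to the adjacent black block. After rescaling, this replaces every edge $e$ by a path of $15$ edges of a finer chessboard, and we iterate.

Attach to $e$ the rhombus whose diagonals are $e$ and a segment half as long. It contains the rhombi of the $15$ new edges, and rhombi of distinct edges of one chessboard meet at most in a common endpoint. So the paths converge to simple arcs, which cut the plane periodically into black and white topological discs. These obey a substitution with $\xi=9$ and
\[A_H=\begin{bmatrix}41&40\\52&29\end{bmatrix}.\]
The eigenvalues are $81$ and $-11$. The second has the eigenvector $(10,-13)$, with nonzero sum, so $|\lambda_t|=11>\xi^{d-1}$. Nevertheless the tilings are periodic, hence uniformly spread. Here $w=w^+=\frac3{23}(-1,1)$, and $h$ sends $\frac3{92}$ across each arc from white to black.
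\end{example}

\section{Properties of Substitution}

This section is devoted to the following dichotomy.

\begin{prop}\label{dich}
Every $u\in E^+$ has one of the following properties.
\begin{description}
\item[(i)] It is a coboundary of range $r$ for every $r>0$.
\item[(ii)] For every large $K$ and every supertile $P$ of level $K$ there is a smooth function $\phi$, with compact support in the interior of $\supp P$, such that
\begin{gather}
\Big|\sum_{T\in P}u_T\phi(x_T)\Big|\ge cK\xi^{Kd},\label{large}\\
\int\norm{\nabla\phi}\le C\sqrt K\,\xi^{Kd},\qquad\norm{D^2\phi}_\infty\le C\xi^{-K/2}.\label{small}
\end{gather}
\end{description}
\end{prop}

Let $\mathcal D$ be the space of $n$-tuples $F=(F_j)$ of distributions with $\supp F_j\subseteq T_j$. The substitution acts on $\mathcal D$ by
\[(\RR F)_j(\phi)=\sum_{gT_i\in H(T_j)}F_i(\phi\circ\xi^{-1}g).\]
The operator $\RR^m$ is given by the same formula with $H^m$ and $\xi^{-m}$. Let $[\phi]_j$ be the maximum of $\norm{D^2\phi}$ on the convex hull of $T_j$. The sum for $\RR^m$ has $O(\xi^{md})$ terms, and each map $\xi^{-m}g$ sends the hull of $T_i$ into the hull of $T_j$. Therefore
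\begin{equation}\label{second}
|F_i(\phi)|\le\gamma[\phi]_i\text{ for all }i,\phi\quad\Longrightarrow\quad|(\RR^mF)_j(\phi)|\le C\gamma\,\xi^{m(d-2)}[\phi]_j .
\end{equation}

Let $J\subset\mathcal D$ be the finite-dimensional space of tuples of the form
\[a_j(\phi)=u_j\phi(0)+v_j\cdot\nabla\phi(0),\qquad u_j\in\C,\ v_j\in\C^d,\]
and put $\pi a=(u_j)$. Let $La$ be the unique element of $J$ that agrees with $\RR a$ on affine functions. Let $J^+$ be the sum of the generalized eigenspaces of $L$ with $|\lambda|\ge\xi^{d-1}$. Since $\pi$ is onto and $\pi L=M\pi$, we have $\pi(J^+)=E^+$.

\begin{prop}\label{limit}
There is a linear map $a\mapsto\Phi[a]$ from $J^+$ to $\mathcal D$ such that
\begin{equation}\label{Phi}
\RR\Phi[a]=\Phi[La],\qquad|\Phi_j[a](\phi)-a_j(\phi)|\le C\norm{a}[\phi]_j .
\end{equation}
\end{prop}

\begin{proof}
For $b\in J$ the tuple $(\RR-L)b$ vanishes on affine functions. By Taylor's formula it satisfies the hypothesis of \eqref{second} with $\gamma=C\norm b$. On $J^+$ the map $L$ is invertible and $\norm{L^{-m}}\le C\xi^{-m(d-3/2)}$. So the $j$-th component of
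\[\RR^{m+1}L^{-m-1}a-\RR^mL^{-m}a=\RR^m(\RR-L)L^{-m-1}a,\]
applied to $\phi$, is at most $C\xi^{-m/2}\norm a[\phi]_j$ in modulus. Hence $\Phi[a]=\lim_m\RR^mL^{-m}a$ exists and satisfies \eqref{Phi}.
\end{proof}

For a tile $T=gT_i$ put $\Phi_T[a](\phi)=\Phi_i[a](\phi\circ g)$. For a patch or a tiling $P$ put $\Phi_P[a]=\sum_{T\in P}\Phi_T[a]$. By \eqref{Phi},
\begin{equation}\label{scale}
\Phi_P[a](\phi)=\Phi_j[L^ma](\phi\circ g\xi^m)\qquad\text{if }P=gH^m(T_j).
\end{equation}
Define the subspace
\[Z=\{a\in J^+:\supp\Phi_j[a]\subseteq\partial T_j\text{ for all }j\}.\]

\begin{prop}\label{Z}
\begin{description}
\item[(a)] $LZ=Z$.
\item[(b)] If $\Phi_1[a]$ vanishes on some open ball in $T_1$, then $a\in Z$.
\item[(c)] If $a\in Z$ and $\tau\in X_H$, then $\Phi_\tau[a]=0$.
\end{description}
\end{prop}

\begin{proof}
Let $T\in H^m(T_j)$ have type $i$. No other tile of $H^m(T_j)$ meets the interior of $T$. So by \eqref{scale}, if $\Phi_j[a]$ vanishes on the interior of $\xi^{-m}T$, then $\Phi_i[L^{-m}a]$ vanishes on the interior of $T_i$. Taking $m=1$ gives $L^{-1}Z\subseteq Z$, and (a) follows by dimension. For large $m$ the ball in (b) contains sets $\xi^{-m}T$ of all types, so $L^{-m}a\in Z$, and hence $a\in Z$.

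For (c), let $\phi$ be a test function. The tiles of $\tau$ that meet a ball around $\supp\phi$ lie in a supertile $P$. Then $\supp\phi$ is interior to $\supp P$ and $\Phi_\tau[a](\phi)=\Phi_P[a](\phi)$. This is zero by (a) and \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
Take any $a\in J^+$ with $\pi a=u$. We prove (i) if $a\in Z$, and (ii) if $a\notin Z$.

Let $a\in Z$. Take a smooth radial function $\eta$ of integral $1$, supported in $B(0,r/2)$, and put $\psi_T=\chi_T*\eta$. Then $\sum_{T\in\tau}\psi_T=1$ for every tiling $\tau$. Define
\[h(T,T')=\Phi_T[a](\psi_{T'})-\Phi_{T'}[a](\psi_T).\]
This function is antisymmetric, invariant under isometries, and zero for tiles at distance at least $r$. It is bounded by \eqref{Phi}. Finally, by \eqref{Phi} and Proposition \ref{Z}(c),
\[\sum_{T'\in\tau}h(T,T')=\Phi_T[a](1)-\Phi_\tau[a](\psi_T)=u_T .\]

Now let $a\notin Z$. Since $J^+$ has finite dimension, there are finitely many test functions $\zeta_l$, with $\zeta_l$ supported in the interior of a prototile $T_{j(l)}$, such that
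\[N(b)=\max_l|\Phi_{j(l)}[b](\zeta_l)|\]
is a norm on $J^+/Z$. Consider the span of the vectors $L^ma$ in $J^+/Z$. It carries a nonzero linear functional $\ell$ with $\ell L=\lambda\ell$ and $|\lambda|\ge\xi^{d-1}$, and necessarily $\ell(a)\neq0$. Hence
\begin{equation}\label{growth}
N(L^ma)\ge c\,\xi^{m(d-1)}\qquad(m\ge0).
\end{equation}

Fix $m$ with $K/2\le m\le3K/4$, and let $l$ attain the maximum in $N(L^ma)$. For large $K$, the supertile $P$ contains at least $c\xi^{(K-m)d}$ supertiles $gH^m(T_{j(l)})$ of level $m$. On each of them put
\[\phi_m(x)=\theta_m\xi^m\zeta_l(\xi^{-m}g^{-1}x),\]
and put $\phi_m=0$ elsewhere. By \eqref{scale} and \eqref{growth}, we can choose $\theta_m\in\C$ with $|\theta_m|=1$ so that
\[\Phi_P[a](\phi_m)\ge c\,\xi^{(K-m)d}\xi^mN(L^ma)\ge c\,\xi^{Kd}.\]
Let $\phi=\sum_m\phi_m$. Then $\Phi_P[a](\phi)\ge cK\xi^{Kd}$.

We have $|\phi_m|\le C\xi^m$ and $\norm{D^2\phi_m}\le C\xi^{-m}$, which gives the second bound in \eqref{small}. For $m\le m'$, integration by parts gives
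\[\Big|\int\nabla\phi_m\cdot\overline{\nabla\phi_{m'}}\Big|=\Big|\int\phi_m\overline{\Delta\phi_{m'}}\Big|\le C\xi^{m-m'}\xi^{Kd}.\]
So $\int\norm{\nabla\phi}^2\le CK\xi^{Kd}$, and the Cauchy--Schwarz inequality gives the first bound. Finally, by \eqref{Phi},
\[|\Phi_T[a](\phi)-u_T\phi(x_T)|\le C\big(\norm{\nabla\phi(x_T)}+\norm{D^2\phi}_\infty\big)\le C\Big(\int_T\norm{\nabla\phi}+\norm{D^2\phi}_\infty\Big).\]
The sum of these errors over $T\in P$ is $O(\sqrt K\xi^{Kd})$, and \eqref{large} follows.
\end{proof}

\section{The Main Results}

The proof of Theorem \ref{main1} uses the following criterion.

\begin{thm}[Laczkovich \cite{L92}]\label{Lacz}
A separated net $Y\subseteq\R^d$ has a bounded displacement onto $\alpha^{-1/d}\Z^d$ if and only if there is $C$ such that
\[|\#(Y\cap U)-\alpha\mu_d(U)|\le C\mu_{d-1}(\partial U)\]
for every finite union $U$ of unit lattice cubes.
\end{thm}

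For a supertile $P$ and $u\in\C^n$ put $f_u=\sum_{T\in P}u_T\chi_T/\mu_d(T)$. Thus $f_w=f_{\one}-\alpha$ almost everywhere on $\supp P$. The next lemma is the positive half of the theorem of \cite{S14}, in a form that needs no regularity of the tiles. We write $V(\phi)$ for the total variation $\int\norm{\nabla\phi}$ of a function of bounded variation.

\begin{lem}\label{sub}
For $u\in E^-$ there is $C$ such that $|\int\phi f_u|\le CV(\phi)$ for every supertile $P$ and every $\phi$ of bounded variation that vanishes outside $\supp P$.
\end{lem}

\begin{proof}
Let $K$ be the level of $P$. For $m\le K$, let $f^{(m)}$ be obtained by averaging $f_u$ over each supertile of level $m$ in $P$. There is $\theta<1$ with
\[\|f^{(m)}\|_\infty\le C\norm{M^mu}\xi^{-md}\le C\theta^m\xi^{-m}.\]
The difference $f^{(m)}-f^{(m+1)}$ has integral zero on each supertile $S$ of level $m+1$. Enclose each $S$ in a ball $B_S$ of radius $C\xi^m$. These balls have bounded overlap. Let $\phi_S$ be the mean of $\phi$ on $B_S$. The Poincar\'e inequality on balls \cite[\S5.6]{EG92} gives
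\[\Big|\int\phi\,(f^{(m)}-f^{(m+1)})\Big|\le C\theta^m\xi^{-m}\sum_S\int_{B_S}|\phi-\phi_S|\le C\theta^mV(\phi).\]
Since $\phi$ is supported in a ball of radius $C\xi^K$, we also have $\int|\phi|\le C\xi^KV(\phi)$, and so $|\int\phi f^{(K)}|\le CV(\phi)$. Summing over $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Y$ correspond to $\tau\in X_H$. Suppose first that $w^+$ is a coboundary. Let $U$ be a finite union of unit lattice cubes, and let $P$ be a supertile that contains the tiles of $\tau$ meeting $U$. The number of tiles within any fixed distance of $\partial U$ is $O(\mu_{d-1}(\partial U))$. So, up to errors of this order,
\[\#(Y\cap U)-\alpha\mu_d(U)\approx\int_Uf_w\approx\int_Uf_{w^+}\approx\sum_{T\subseteq U}w^+_T=\sum_{T\subseteq U,\ T'\not\subseteq U}h(T,T')\approx0 .\]
The second step is Lemma \ref{sub} for $w^-$ and $\phi=\chi_U$, and the equality follows from \eqref{flux}. By Theorem \ref{Lacz}, $Y$ is uniformly spread.

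Suppose now that $w^+$ has property (ii) of Proposition \ref{dich}, as it must if it is not a coboundary. Let $\Psi:Y\to\alpha^{-1/d}\Z^d$ be a bijection. Choose a supertile $P\subset\tau$ in $B(0,R)$, of level $K\ge\log_\xi R-C$, and let $\phi$ be the function given by (ii). Put $\Lambda=\sqrt K\xi^{Kd}$. For any fixed separated net $X$,
\begin{equation}\label{max}
\sum_{x\in X}\ \sup_{B(x,K)}\norm{\nabla\phi}\le C\Lambda .
\end{equation}
Indeed, only $O(\xi^{Kd})$ terms are nonzero. Each is at most $CK\norm{D^2\phi}_\infty$ plus the mean of $\norm{\nabla\phi}$ on a ball of fixed small radius about $x$. These balls are disjoint, so \eqref{small} gives \eqref{max}.

By \eqref{max}, the mean of $\phi$ on each tile, or on each cube of the lattice $\alpha^{-1/d}\Z^d$, may be replaced by its value at any point of that tile or cube, with a total error $O(\Lambda)$. Lemma \ref{sub} gives $\int\phi f_{w^-}=O(\Lambda)$. Therefore, up to errors $O(\Lambda)$,
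\[\sum_{T\in P}w^+_T\phi(x_T)\approx\int\phi f_{w^+}\approx\int\phi f_{\one}-\alpha\int\phi\approx\sum_{y\in Y}\big(\phi(y)-\phi(\Psi(y))\big).\]
A term of the last sum vanishes unless $y$ or $\Psi(y)$ lies in $B(0,R)$. If $D(R)\le K$, then \eqref{max} bounds this sum by $CD(R)\Lambda$, and \eqref{large} gives
\[cK\le C(1+D(R))\sqrt K .\]
So in all cases $D(R)\ge c\sqrt{\log R}$ for large $R$. By Proposition \ref{basic}(c), $Y$ is not uniformly spread.
\end{proof}

Together with the proof of Proposition \ref{dich}, this shows that for any $a\in J^+$ with $\pi a=w^+$,
\begin{equation}\label{equiv}
Y\text{ is uniformly spread}\iff a\in Z\iff w^+\text{ has property (i)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
The matrix $L$, a basis of $J^+$, and a vector $a\in J^+$ with $\pi a=w^+$ are algebraic and can be computed. By \eqref{equiv} we must decide whether $a\in Z$.

Let $p$ be a product of nonzero affine forms with algebraic coefficients that vanishes on $\partial T_1$, and put $\Theta=p^3\Phi_1[a]$. A compactly supported distribution of order at most $2$ annihilates every function whose derivatives of order at most $2$ vanish on its support \cite[Theorem 2.3.3]{H90}. So $a\in Z$ implies $\Theta=0$. The converse holds by Proposition \ref{Z}(b). We show that $\Theta=0$ is equivalent to the vanishing of finitely many computable moments.

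First we compute moments. Let $J_k$, for $k\ge1$, be the space of $n$-tuples of linear functionals on the polynomials of degree at most $k$. The operator $\RR$ acts on it by an explicit algebraic matrix. Define $J_k^+$ as we defined $J^+$. Restriction to affine functions maps $J_k$ onto $J$ and intertwines $\RR$ with $L$. On its kernel the spectral radius of $\RR$ is at most $\xi^{d-2}$, by \eqref{second} applied to polynomials. So restriction is an isomorphism from $J_k^+$ to $J^+$. By \eqref{Phi}, the moments of $\Phi[a]$ of degree at most $k$ form the element of $J_k^+$ that lies over $a$. Thus every moment of $\Theta$ is a computable algebraic number.

Next we bound the number of moments needed, by the usual indicial-equation argument. Let $\mathcal E$ be the ring of finite sums $\sum_tc_te^{z\cdot t}$ with $c_t$ and $t$ algebraic. It is an integral domain in which one can compute exactly. Let $W(z)$ be the column of the entire functions
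\[\Phi_j[b](x^\gamma e^{z\cdot x}),\qquad 1\le j\le n,\quad|\gamma|\le3\deg p,\]
where $b$ runs over our basis of $J^+$, and let $k$ be its length. The tiles are placed by translations, so the identity $\Phi[b]=\RR\Phi[L^{-1}b]$ gives $W(\xi z)=B(z)W(z)$ for an explicit matrix $B$ over $\mathcal E$. The function $G(z)=\Theta(e^{z\cdot x})$ equals $vW(z)$ for an explicit constant row $v$. The $k+1$ rows $vB(\xi^{i-1}z)\cdots B(z)$, $0\le i\le k$, are linearly dependent over $\mathcal E$. So we can compute $q_0,\dots,q_k\in\mathcal E$, not all zero, with
\begin{equation}\label{qdiff}
\sum_{i=0}^kq_i(z)G(\xi^iz)=0 .
\end{equation}
Choose a monomial of least degree among those that occur in the Taylor series of the $q_i$ at $0$, and let $c_i$ be its coefficient in $q_i$. If $G\not\equiv0$ vanishes at $0$ to order exactly $\nu$, the terms of lowest degree in \eqref{qdiff} give $\sum_ic_i\xi^{i\nu}=0$. Thus $\xi^\nu$ is a root of a known nonzero polynomial, and $\nu\le\nu_0$ for a computable $\nu_0$. Hence $\Theta=0$ if and only if its moments of degree at most $\nu_0$ vanish.
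\end{proof}

The proof of Theorem \ref{main3} starts from the following result.

\begin{thm}[Blondel and Tsitsiklis \cite{BT00}]
It is undecidable whether the set of all products of two given square rational matrices is bounded.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main3}]
The products of two $l\times l$ matrices are bounded if and only if the products of their $l$-fold direct sums are bounded on the vector $(e_1,\dots,e_l)$. A rational change of basis turns this vector into $\one$. So it is undecidable, for rational $k\times k$ matrices $B_1,B_2$, whether
\begin{equation}\label{orbit}
\sup\norm{B_{i_1}\cdots B_{i_m}\one}<\infty .
\end{equation}
We construct a substitution whose nets are uniformly spread exactly when \eqref{orbit} holds.

\emph{The substitution.} Choose an even integer $\rho\ge16$ such that $\rho B_1$ and $\rho B_2$ have even integer entries. Choose a multiple $q$ of $\rho$ such that $q-2k$ exceeds all absolute row sums of $\rho I$, $\rho B_1$ and $\rho B_2$. Put $p=q^2$ and $\Omega=\{0,\dots,p/\rho\}$, so that $\#\Omega\le p/8$. Assign a matrix $A_z$ to each $z\in\{0,\dots,p-1\}^2$ as follows. Four elements of $\Omega^2$ receive $\pm\rho B_1$ and $\pm\rho B_2$, another $(p/\rho)^2$ elements of $\Omega^2$ receive $\rho I$, and all other $z$ receive $0$. Then $\sum_zA_z=(p^2/\rho)I$.

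For $1\le i\le k$ let $\sigma(i)$ be the following $p\times p\times q$ array of the letters $\pm1,\dots,\pm k$. Its column over $z$ contains, for each $j$, the letter $\operatorname{sign}(A_z(i,j))\,j$ repeated $|A_z(i,j)|$ times. The remaining places are filled with pairs $j,-j$, using every $j$. Arrange that the corner letter of $\sigma(1)$ is $1$, and put $\sigma(-i)=-\sigma(i)$. If vectors are extended to letters by $u(-j)=-u(j)$, the sum of $u$ over the column of $\sigma(i)$ over $z$ is $(A_zu)(i)$.

Represent a negative letter by a labelled unit cube, and a positive letter by the two labelled halves of a unit cube cut perpendicularly to the first axis. Since $p$ is even, $\sigma$ defines a substitution on these $3k$ boxes with expansion $\operatorname{diag}(p,p,q)$. It is primitive because every column contains every letter.

Let $f(x)$ be the sign of the letter in the cell $x$, so that this cell holds $(3+f(x))/2$ tiles. The mean of $f$ on $\sigma^m(i)$ is $\pm(\rho q)^{-m}$, so the density is $3/2$. By Theorem \ref{Lacz}, the nets are uniformly spread if and only if
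\begin{equation}\label{disc}
\Big|\sum_{x\in U}f(x)\Big|\le C\,\#\partial U
\end{equation}
for all finite sets $U$ of cells. Here $\partial U$ is the set of edges of $\Z^3$ with exactly one end in $U$. Every tiling has the same finite patterns as the fixed point $\lim\sigma^m(1)$ on $\Z_{\ge0}^3$, so we work there.

An \emph{$m$-cube} is a set $p^mx+\{0,\dots,p^m-1\}^3$ with $x\in\Z^3_{\ge0}$. Since $p^m=q^{2m}$, an $m$-cube $S$ is a stack of blocks of level $m$ that runs through the whole height of one block $\sigma^{2m}(i)$. Let $z_l$ be the pair of $l$-th digits, in base $p$, of the first two coordinates of a point of $S$. The sum of $f$ over $S$ is
\begin{equation}\label{cube}
f(S)=p^{2m}\big((\rho^{-1}A_{z_{2m-1}})\cdots(\rho^{-1}A_{z_m})\one\big)(i).
\end{equation}
All letters $i$ and all digit strings occur, and $\#\partial S=6p^{2m}$. So \eqref{disc} implies \eqref{orbit}.

\emph{The converse.} Assume \eqref{orbit}. Then $|f(S)|\le Cp^{2m}$ for all $m$-cubes. To prove \eqref{disc} we route the mass of each scale around the places used by the smaller scales.

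For $l\ge2$, call an integer $t\ge0$ \emph{$l$-bad} if its digits in positions $l+1,\dots,2l-1$ lie in $\Omega$. Let $G_0=\{0\}$. For $m\ge1$, let $G_m$ be the set of $t<p^m$ whose digit in position $m-1$ is not in $\Omega$ and which are not $l$-bad for any $2\le l\le m/2$. Then
\[p^{-m}\#G_m\ge1-\tfrac18-\sum_{l\ge2}8^{1-l}>\tfrac12 .\]
Call $t$ \emph{$m$-good} if it is not $l$-bad for any $2\le l\le m-2$. If $t\bmod p^m\in G_m$, then $t$ is $m$-good, because for $m/2<l\le m-2$ the digit in position $m-1$ prevents it from being $l$-bad. Call an edge \emph{$m$-good} if one of the first two coordinates is constant on it and $m$-good.

For an $m$-cube $S$, let $\kappa_S$ be the uniform probability measure on those $x\in S$ for which $x_1$ and $x_2$ lie in $G_m$ modulo $p^m$. Let $S^*$ be the $(m+1)$-cube that contains $S$. We claim that
\begin{equation}\label{route}
|\kappa_S(U)-\kappa_{S^*}(U)|\le4p^{-2m}\,\#\{m\text{-good edges of }\partial U\text{ inside }S^*\}.
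\end{equation}
Both measures are products, and we pass from one to the other by changing the first, second and third factor in turn. Each change compares two averages of $\chi_U$ along lines parallel to one axis. On each line they differ by at most the number of edges of $\partial U$ on that line inside $S^*$. Each line has weight at most $4p^{-2m}$. The lines of the first change have $x_2\bmod p^m\in G_m$, and those of the other two have $x_1\bmod p^{m+1}\in G_{m+1}$. So all their edges are $m$-good, which proves \eqref{route}.

Put $\Sigma_m=\sum_Sf(S)\kappa_S(U)$, summed over the $m$-cubes. Then $\Sigma_0=\sum_{x\in U}f(x)$ and $|\Sigma_m|\le Cp^{-m}\#U\to0$. By \eqref{route},
\[|\Sigma_m-\Sigma_{m+1}|=\Big|\sum_Sf(S)\big(\kappa_S(U)-\kappa_{S^*}(U)\big)\Big|\le C\,\#\Gamma_m,\]
where $\Gamma_m$ is the set of $m$-good edges of $\partial U$ that lie in $S^*$ for some $m$-cube $S$ with $f(S)\ne0$. If $l\ge2$, then by \eqref{cube} the first two coordinates of both ends of an edge of $\Gamma_l$ are $l$-bad. Such an edge is not in $\Gamma_m$ for any $m\ge l+2$. So each edge lies in at most four of the sets $\Gamma_m$, and summing over $m$ gives \eqref{disc}.
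\end{proof}

\begin{proof}[Proof of Corollary \ref{FLC}]
There are finitely many coronas up to isometry, and each covers a neighbourhood of its central tile. So disjoint tiles of a tiling are at distance at least some $r>0$. A solution of the finite system shows that $w^+$ is a coboundary. Conversely, if the nets are uniformly spread, then by \eqref{equiv} the vector $w^+$ is a coboundary of range $r$, and its function $h$ solves the system.

Now let the characteristic polynomial be irreducible, and let $Q\subseteq\C^n$ be the space of all $u$ for which the system is solvable. The system has integer coefficients, so $Q$ is preserved by the field automorphisms of $\C$. These permute the eigenlines of $M$ transitively. A coboundary gives a ball of radius $R$ total weight $O(R^{d-1})$, so $s\notin Q$. Hence $Q$ contains no eigenvector. But $\pi Z$ is an $M$-invariant subspace of $Q$, so $\pi Z=0$. Therefore the nets are uniformly spread if and only if $w^+=0$. The rational vector $\one$ has a nonzero component on every eigenline, and $w$ has the same components except along $s$. So $w^+=0$ if and only if $|\lambda_2|<\xi^{d-1}$.
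\end{proof}

\begin{example}
Take a unit square and a $3\times1$ rectangle, with $\xi=3$. Cut each inflated tile into three rows, each consisting either of squares ($\mathsf s$) or of rectangles ($\mathsf r$). The rules $(\mathsf{srs},\mathsf{rsr})$ and $(\mathsf{ssr},\mathsf{rrs})$ both have the matrix used in \cite{FSS21}, and $w=w^+=(\frac13,-1)$ has eigenvalue $3=\xi^{d-1}$. Under the first rule the rows alternate, and the system is solved by sending $\frac16$ from each square to the rectangles above and below it. Under the second, three rows of squares occur together. At a square surrounded by squares the terms of \eqref{flux} cancel in opposite pairs, which gives $\frac13=0$. So only the first rule gives uniformly spread nets.
\end{example}

\begin{thebibliography}{McM98}
\bibitem[A04]{A04} B. Adamczewski, \emph{Symbolic discrepancy and self-similar dynamics}, Ann. Inst. Fourier 54 (2004), 2201--2234.
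\bibitem[ACG13]{ACG13} J. Aliste-Prieto, D. Coronel and J.-M. Gambaudo, \emph{Linearly repetitive Delone sets are rectifiable}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 275--290.
\bibitem[BCE26]{BCE26} V. Berth\'e, P. Cecchi-Bernales and B. Espinoza, \emph{Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries}, arXiv:2602.04833.
\bibitem[BT00]{BT00} V. D. Blondel and J. N. Tsitsiklis, \emph{The boundedness of all products of a pair of matrices is undecidable}, Systems Control Lett. 41 (2000), 135--140.
\bibitem[BS13]{BS13} A. I. Bufetov and B. Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. 319 (2013), 761--789.
\bibitem[BK98]{BK98} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.
\bibitem[EG92]{EG92} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
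\bibitem[FSS21]{FSS21} D. Frettl\"oh, Y. Smilansky and Y. Solomon, \emph{Bounded displacement non-equivalence in substitution tilings}, J. Combin. Theory Ser. A 177 (2021), 105326.
\bibitem[H90]{H90} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem[KS18]{KS18} M. Kelly and L. Sadun, \emph{Pattern equivariant mass transport in aperiodic tilings and cohomology}, arXiv:1809.09789.
\bibitem[L92]{L92} M. Laczkovich, \emph{Uniformly spread discrete sets in $\R^d$}, J. London Math. Soc. (2) 46 (1992), 39--57.
\bibitem[McM98]{McM98} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.
\bibitem[PS15]{PS15} E. Paquette and Y. Son, \emph{Birkhoff sum fluctuations in substitution dynamical systems}, arXiv:1505.01428.
\bibitem[R54]{R54} K. F. Roth, \emph{On irregularities of distribution}, Mathematika 1 (1954), 73--79.
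\bibitem[SS26]{SS26} Y. Smilansky and Y. Solomon, \emph{BiLipschitz and bounded displacement equivalence of Delone sets}, arXiv:2609.01763.
\bibitem[S11]{S11} Y. Solomon, \emph{Substitution tilings and separated nets with similarities to the integer lattice}, Israel J. Math. 181 (2011), 445--460.
\bibitem[S14]{S14} Y. Solomon, \emph{A simple condition for bounded displacement}, J. Math. Anal. Appl. 414 (2014), 134--148; corrected version, arXiv:1111.1690.
\end{thebibliography}

\end{document}
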